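# Absence of antiferromagnetic order in spin-1/2 XY chains with quantum phonons

Claude

*Autonomous unpublished manuscript*

## Abstract

The antiferromagnetic phase predicted for the spin-1/2 XY chain with dispersionless phonons of frequency $\omega$ is examined without a variational ansatz or mean-field approximation. We prove that the staggered moment $m$ vanishes, at all couplings and frequencies, if the exchange is a positive function of the bond length. For a linear exchange law with bare value $J$ and coupling $g$, we prove $m=0$ at every frequency if $g^2<2\omega J$ (bond phonons) or $g^2\le\omega J/3600$ (site phonons). The first constant is the exact critical value of the antiadiabatic limit. For site phonons we also prove that $m\to0$ as $g/\omega\to\infty$, uniformly in $J$.

## 1. Introduction

Much of the interest in spin chains with dynamical phonons comes from CuGeO$_3$ [1]. Its Peierls-active modes lie above the spin gap, so the lattice cannot be treated as static. For the XY chain, or equivalently spinless fermions, Fradkin and Hirsch [2] and Caron and Moukouri [3] found that quantum fluctuations remove the dimerization at weak coupling. Sil [4] combined a Lang–Firsov trial state with mean-field theory and predicted a further transition, at stronger coupling, to an antiferromagnet ordered along the $z$ axis.

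The best evidence for such a phase comes from the chain with one oscillator per bond. There the quantum Monte Carlo study of Weber, Parisen Toldin and Hohenadler [5] found an extended Néel (charge-density-wave) region. It is also known that a linearized coupling can reverse the sign of a bond, with unphysical consequences [6].

Rigorous results cover static lattices [7], the weakly coupled Holstein chain [8], and Holstein-type chains with long-range repulsion [9]. We know of no earlier theorem that excludes Néel order in the XY spin-Peierls chain uniformly in the frequency, or at strong coupling.

We prove such theorems here. The starting point is the domination of $zz$ correlations by $xx$ correlations, known for Gibbs states of unfrustrated spin systems [10]. We extend it to all states of minimal energy density, and to the frustrated, retarded interaction generated by site phonons. Rotation symmetry then excludes Néel order. Using positivity to forbid symmetry breaking is in the spirit of Vafa and Witten [11].

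Section 2 defines the models and derives the estimates. Section 3 states the results and compares them with earlier work.

## 2. Formulation

On a ring with an even number $N$ of sites, let

$$H=\sum_l J_l\,(S^x_lS^x_{l+1}+S^y_lS^y_{l+1})+\omega\sum_l b_l^\dagger b_l,\qquad \phi_l=b_l+b_l^\dagger .\tag{1}$$

We take $\omega>0$ and $J,g\ge0$, and consider three exchange laws:

- **(S)** $J_l=J+g(\phi_l-\phi_{l+1})$, the site-phonon model of [3,4].
- **(B)** $J_l=J+g\phi_l$, the bond-phonon model of [5].
- **(P)** $J_l=f(\phi_l-\phi_{l+1})$, with $f$ continuous and $0<f(u)\le C(1+|u|)$.

Throughout, $C$ denotes constants independent of the ring length.

Let $E_N$ be the ground-state energy. A *ground sequence* is a sequence of density matrices, on rings with $N\to\infty$, such that $\langle H\rangle-E_N=o(N)$. This includes ground states in a staggered field that is switched off arbitrarily slowly as $N\to\infty$. The staggered moment is

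$$m=\sup_{\text{ground sequences}}\ \limsup\ \Big|\frac1N\sum_l(-1)^l\langle S^z_l\rangle\Big|.\tag{2}$$

Since $J_l$ grows at most linearly, $H\ge\frac\omega2\sum_l b_l^\dagger b_l-CN$. Ground sequences therefore have a bounded phonon number per site.

Average a member of a ground sequence over even translations, restrict it to sites $1,\dots,n$ with $n$ even, and regard the result as a state of the $n$-site ring. Only one bond changes, so

$$\langle H_n\rangle\le n\langle H_N\rangle/N+C.\tag{3}$$

Applied to ground states, (3) shows that $E_N/N$ converges. It follows that the restricted states again form a ground sequence as $n\to\infty$.

We rotate the odd spins by $\pi$ about $z$ and write $X,Y,Z$ for the Pauli matrices. Then

$$H=-\frac14\sum_lJ_l(\tau_l+d_l)+\omega\sum_lb_l^\dagger b_l,\qquad \tau_l=X_lX_{l+1},\quad d_l=Y_lY_{l+1}.\tag{4}$$

We use the basis in which $Y_l=s_l=\pm1$ is diagonal and $X_l$ flips $s_l$ with matrix element $1$. For fixed $r\ge1$ and either sign, the operator

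$$O_l=X_lX_{l+r}\pm Z_lZ_{l+r}=\tau_l\cdots\tau_{l+r-1}\,(1\mp Y_lY_{l+r})\tag{5}$$

has entries $0$ and $2$. We say that the *sign rule* holds if

$$\liminf\ \frac1N\sum_l\langle O_l\rangle\ge0\tag{6}$$

for every $r$, both signs and every ground sequence.

### From the sign rule to absence of order

Put $\bar X=N^{-1}\sum X_l$, $\bar Y=N^{-1}\sum Y_l$ and $\bar Z=N^{-1}\sum(-1)^lZ_l$.

**Lemma 1.** *If the sign rule holds, then $m=0$, and $\langle\bar Z^2\rangle\to0$ in every ground sequence.*

*Proof.* Let $\mathcal C$ be the set of limits of $(\langle\bar X\rangle,\langle\bar Y\rangle,\langle\bar Z\rangle)$ along ground sequences. It is compact by a diagonal argument, and invariant under rotations about the third axis. By spin-flip symmetry its largest third coordinate is $2m$.

Among the points with third coordinate $2m$, choose $\xi$ with the largest second coordinate. Rotation invariance forces its first coordinate to vanish. Thus $\xi$ is unique and is not a convex combination of other points of $\mathcal C$.

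We first show that $\langle\bar X^2\rangle\to0$ in every ground sequence tending to $\xi$, by a variant of the low-lying-state construction [12]. Let $A_\pm=\cos(\bar X/2\mp\pi/4)$ and $U=e^{i\bar X/2}$. For any operator $Q$,

$$A_\pm^2=\tfrac12(1\pm\sin\bar X),\qquad \sum_\pm A_\pm QA_\pm=\tfrac12(UQU^\dagger+U^\dagger QU).\tag{7}$$

The unitary $U$ rotates each spin by the angle $1/N$. It changes the energy by $O(1)$ and the three magnetizations by $O(1/N)$. The weights $\langle A_\pm^2\rangle$ are at least $(1-\sin1)/2$.

Hence, if $\rho$ runs through the given sequence, the normalized states $A_\pm\rho A_\pm$ form two ground sequences. Their limit points have weighted average $\xi$, so both tend to $\xi$. This gives $\langle\bar XA_\pm^2\rangle\to0$, and by subtraction $\langle\bar X\sin\bar X\rangle\to0$. Since $x\sin x\ge x^2\sin1$ on $[-1,1]$, the claim follows.

Now restrict a sequence tending to $\xi$ to $n$ sites as in (3). Choose $N=N(n)$ so large that the averages in (6) are at least $-1/n$ for all $r<n$. The restricted states also form a ground sequence tending to $\xi$. On the $n$-site ring,

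$$\langle\bar X^2-\bar Z^2\rangle=\frac2{n^2}\sum_{r=1}^{n-1}\sum_{l=1}^{n-r}\langle X_lX_{l+r}-(-1)^rZ_lZ_{l+r}\rangle\ge-\frac6n .\tag{8}$$

Indeed, the summand has period two in $l$ and modulus at most $2$, so each inner sum is at least $-3$. Therefore $4m^2=\lim\langle\bar Z\rangle^2\le\lim\langle\bar X^2\rangle=0$.

Finally, apply (7) to any ground sequence with $\bar Z$ in place of $\bar X$. Both resulting sequences have $\langle\bar Z\rangle\to0$, because $m=0$. As before, $\langle\bar Z^2\rangle\to0$. ∎

### Positive exchange and bond phonons

**Lemma 2.** *The sign rule holds for (P). It holds for (B) if $g^2<2\omega J$.*

*Proof.* In both cases we write

$$H=H_{\rm ph}-\sum_l(t_l\tau_l+T_l).\tag{9}$$

For (P) we use the coordinates $\phi_l$ and take

$$t_l=J_l/4,\qquad T_l=t_l(1+d_l),\qquad H_{\rm ph}=\sum_l(\omega b_l^\dagger b_l+t_l).$$

For (B) we displace $b_l\to b_l-g/(4\omega)$, which does not affect spin observables, and use occupation numbers. Then $H_{\rm ph}=\omega\sum b_l^\dagger b_l+\text{const}$, and

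$$t_l=\frac14\Big(J-\frac{g^2}{2\omega}\Big),\qquad T_l=t_l(1+d_l)+\frac g4\,\phi_l(1+d_l+\tau_l).$$

In either case $t_l$ is positive, diagonal and independent of the spins. The operator $T_l$ has nonnegative entries and commutes with $\tau_{l'}$ unless $l'=l\pm1$.

Because $H$ and $O_l$ are real symmetric, any state can be replaced by an ensemble of real vectors. We write this ensemble as one normalized real function $\psi(c)$, where $c$ comprises the spins, the phonon variables and the ensemble label. Probabilities below refer to $\psi^2$, and $\int$ includes the discrete sums.

Fix $0<\theta\le1/8$. Let $\tau_\Omega$ be a random product containing each $\tau_l$ independently with probability $\theta$. Our comparison state is

$$\psi_\theta(c)=\big[\mathbb E\,\psi(\tau_\Omega c)^2\big]^{1/2}.\tag{10}$$

It is normalized and has the same phonon distribution as $\psi$. In case (P), also $|\nabla_\phi\psi_\theta|^2\le\mathbb E|\nabla_\phi\psi(\tau_\Omega c)|^2$. So $\langle H_{\rm ph}\rangle$ does not increase.

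The Cauchy–Schwarz inequality gives $\psi_\theta(c)\psi_\theta(c')\ge\mathbb E|\psi(\tau_\Omega c)\psi(\tau_\Omega c')|$. Keeping only those $\Omega$ that omit $l\pm1$, we obtain

$$\sum_l\langle\psi_\theta,T_l\psi_\theta\rangle\ge(1-\theta)^2\sum_l\langle|\psi|,T_l|\psi|\rangle\ge\sum_l\langle\psi,T_l\psi\rangle-C\theta N.$$

The last step uses the bound on the phonon number.

The term $t_l\tau_l$ commutes with every $\tau_{l'}$. For this term we apply Cauchy–Schwarz only to the flips with $l'\ne l$, and average the flip at $l$ exactly. With $u=\psi(c)$ and $v=\psi(\tau_lc)$, this gives

$$\langle\psi_\theta,t_l\tau_l\psi_\theta\rangle\ge\int t_l\sqrt{u^2v^2+\theta(1-\theta)(u^2-v^2)^2}.$$

The energy of $\psi_\theta$ is at least $E_N$, so

$$\sum_l\int t_l\Big[\sqrt{u^2v^2+\theta(1-\theta)(u^2-v^2)^2}-uv\Big]\le\langle H\rangle-E_N+C\theta N.\tag{11}$$

The bracket is nonnegative. On the event $F_l(\theta)=\{u\ne0,\ v/u<\sqrt\theta\}$ it is at least $u^2\sqrt\theta/4$, as two cases show:

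- If $v/u\le-\sqrt\theta$, it is at least $2u^2\sqrt\theta$.
- If $|v/u|<\sqrt\theta$, it is at least $u^2\sqrt\theta\,\big(\sqrt{1+(1-\theta)^3}-1\big)$.

Put $\mu(\theta)=\limsup N^{-1}\sum_l{\rm Prob}\,F_l(\theta)$ along the ground sequence. For every $\kappa>0$, (11) yields

$$\mu(\theta)\le C\sqrt\theta/\kappa+\limsup N^{-1}\sum_l{\rm Prob}(t_l<\kappa).$$

The last term tends to zero with $\kappa$. For (B) this is immediate. For (P) it follows from the positivity and continuity of $f$ and the bound on $N^{-1}\sum\langle\phi_l^2\rangle$. Hence $\mu(\theta)\to0$ as $\theta\to0$.

Now let $c_0=c$ and $c_{k+1}=\tau_{l+k}c_k$, and choose $\theta_0,\dots,\theta_{r-1}\in(0,1/8]$. If $\psi(c_0)\psi(c_r)<0$, there is a first $k$ with $c_k\in F_{l+k}(\theta_k)$. At that step $\psi(c_k)^2\ge\theta_0\cdots\theta_{k-1}\psi(c_0)^2$. Thus $q_l={\rm Prob}[\psi(c_0)\psi(c_r)<0]$ satisfies

$$\limsup\frac1N\sum_lq_l\le\sum_{k=0}^{r-1}\frac{\mu(\theta_k)}{\theta_0\cdots\theta_{k-1}}.$$

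Choosing $\theta_0,\theta_1,\dots$ successively makes the right side arbitrarily small. By Cauchy–Schwarz, $\langle O_l\rangle\ge-2\sqrt{q_l}$, and (6) follows. ∎

### Site phonons

In model (S), one oscillator strengthens a bond and weakens its neighbor. The induced interaction is frustrated, and Lemma 2 does not apply. We show that positivity returns after summing over short time intervals. We need a positivity criterion of Kotecký–Preiss and Dobrushin type [13], which we prove in the form required.

**Lemma 3.** *In a finite graph, let $\Gamma^*$ denote a vertex set $\Gamma$ together with its neighbors. Let $0\le p(\alpha)<1$ for each vertex $\alpha$. Suppose that each nonempty connected set carries a real number $z(\Gamma)$ with*

$$|z(\Gamma)|\le\prod_{\alpha\in\Gamma}p(\alpha)\prod_{\alpha\in\Gamma^*}(1-p(\alpha))^2.\tag{12}$$

*Then, for every vertex set $\Lambda$,*

$$\Xi(\Lambda)=\sum_{\Lambda'\subset\Lambda}\ \prod_{\text{components }\Gamma\text{ of }\Lambda'}z(\Gamma)>0.$$

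*Proof.* Starting from $\Xi(\emptyset)=1$, we show by induction that $\Xi(\Lambda)\ge(1-p(\alpha))\,\Xi(\Lambda\setminus\alpha)$ for $\alpha\in\Lambda$. Sorting terms by the component containing $\alpha$ gives

$$\Xi(\Lambda)-\Xi(\Lambda\setminus\alpha)=\sum_{\Gamma:\ \alpha\in\Gamma\subset\Lambda}z(\Gamma)\,\Xi(\Lambda\setminus\Gamma^*).$$

By the induction hypothesis, $0<\Xi(\Lambda\setminus\Gamma^*)\le\Xi(\Lambda\setminus\alpha)\prod_{\Gamma^*}(1-p)^{-1}$. The right side therefore has modulus at most

$$\Xi(\Lambda\setminus\alpha)\sum_{\Gamma\ni\alpha}\ \prod_\Gamma p\ \prod_{\Gamma^*}(1-p).$$

Each summand is at most the probability that $\Gamma$ is the open cluster of $\alpha$ in independent site percolation with parameters $p$. So the sum is at most $p(\alpha)$. ∎

**Lemma 4.** *The sign rule holds for (S) if $J>0$ and $g^2\le\omega J/3600$.*

*Proof.* Fix $r$ and the sign in (5), and let $N>r+4$. Put $H_\epsilon=H+\epsilon\sum_lO_l$ and $a=1/(2J)$, and let $\beta$ be a multiple of $a$. We claim that ${\rm Tr}_{\rm ph}\,e^{-\beta H_\epsilon}$ has nonnegative entries for $0\le\epsilon\le\epsilon_r$, where $\epsilon_r>0$ is independent of $N$ and $\beta$.

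The claim implies ${\rm Tr}(O_le^{-\beta H_\epsilon})\ge0$, so ${\rm Tr}\,e^{-\beta H_\epsilon}$ is nonincreasing in $\epsilon$ on this interval. Letting $\beta\to\infty$ gives $H+\epsilon_r\sum_lO_l\ge E_N$, which implies (6). It remains to prove the claim.

*Integration of the phonons.* Put $B_l=\tau_l+d_l$. By Wick's theorem, the partial trace is a positive constant times the time-ordered exponential of

$$\int_0^\beta\sum_l\Big[\frac J4B_l(t)-\epsilon O_l(t)\Big]dt+\frac{g^2}{32}\sum_{l,l'}G_{ll'}\int_0^\beta\!\!\int_0^\beta D(t-t')B_l(t)B_{l'}(t')\,dt\,dt'.\tag{13}$$

Here $G_{ll}=2$, $G_{l,l\pm1}=-1$, and the other entries vanish. The propagator is

$$D(t)=\frac{\cosh[\omega(\beta/2-|t|)]}{\sinh(\beta\omega/2)}>0,\qquad\int_0^\beta D(t-t')\,dt'=\frac2\omega .$$

All expansions below converge absolutely, since $N$ and $\beta$ are finite.

*Histories and cells.* Fix the initial spin configuration $s$. Let $n_l(t)=\pm1$ be the parity of the number of flips $\tau_l$ up to time $t$. Then $s_l(t)=s_ln_{l-1}(t)n_l(t)$, so $d_l(t)$ depends only on $n_{l\pm1}(t)$.

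The term $JB_l/4$ alone defines a positive *free measure* on histories. Each flip has weight $(J/4)\,dt$, and there is an overall factor $\exp[(J/4)\int\sum_ld_l\,dt]$.

A *cell* is a bond $l$ together with a time interval $[ka,(k+1)a]$. Two cells are *near* if they have the same $k$ and their bonds are at distance at most two. Each cell is near five cells, including itself.

Fix all the values $n_l(ka)$. They determine the final configuration, so it suffices to show that each such choice contributes positively. Once they are fixed, the free measure couples only near cells.

*Expansion.* The remaining terms in (13) are *insertions*: an operator $O_l(t)$, or one of the four products in $B_l(t)B_{l'}(t')$. An insertion forces its flips and multiplies the weight by its diagonal factors.

The support of $O_l(t)$ consists of the cells of bonds $l,\dots,l+r-1$ at time $t$. The support of a product consists of the cells containing $(l,t)$ and $(l',t')$. In both cases the diagonal factors depend only on cells near the support.

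Take the supports as the vertices of a graph, joining two if they contain near cells. Expand in insertions, and group the terms by the set of supports that occur.

For a connected set $\Gamma$, and a fixed history outside its cells, define $z(\Gamma)$ as a ratio of two integrals over the histories inside its cells. The numerator contains all terms whose set of supports is $\Gamma$. The denominator contains the free weight alone. Distinct components have no near cells, so these conditional integrals factorize. The contribution in question is therefore the integral, against the free measure, of $\Xi$ for the whole graph.

*Bound on $z$.* Consider one term, and let $F$ be the set of cells in which it forces a flip. Fix the history outside $F$.

In each cell of $F$ the free flips have prescribed parity, so their total weight is $\cosh\frac18$ or $\sinh\frac18$. At most $2|F|$ of the single-interval integrals $(J/4)\int d_l\,dt$ depend on the history in $F$, and each has modulus at most $\frac18$. Forcing the flips thus multiplies the free integral by at most $M^{|F|}$, where

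$$M=e^{1/2}\coth\tfrac18<13.26.$$

Let $w(\alpha)$ be the integrated modulus of the coefficients of all insertions with support $\alpha$, including a factor $M$ per flip and a factor $2$ for each $O_l$. Then, for every outside history,

$$|z(\Gamma)|\le\prod_{\alpha\in\Gamma}(e^{w(\alpha)}-1).\tag{14}$$

At $\epsilon=0$, the supports containing a given cell $x$ satisfy

$$\sum_{\alpha\ni x}w(\alpha)\le2\cdot\frac{g^2}{32}\cdot4\cdot a\cdot\frac2\omega\,(1+M)^2\le\frac{51g^2}{\omega J}\le\frac{51}{3600}.\tag{15}$$

The first factor $2$ counts the two ends of an insertion, and $4=\sum_{l'}|G_{ll'}|$.

Set $p(\alpha)=(25/16)^{|\alpha|}(e^{w(\alpha)}-1)$. At $\epsilon=0$ each support has at most two cells, so

$$\sum_{\alpha\ni x}p(\alpha)\le(25/16)^2(e^{51/3600}-1)<0.035.$$

The operators $O_l$ add $2\epsilon aM^r$ to the weights of $r$ supports containing $x$. Hence the sum stays below $1/25$ for $\epsilon\le\epsilon_r$, with $\epsilon_r>0$ independent of $N$ and $\beta$.

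Since each cell is near five cells, $\prod_{\Gamma^*}(1-p)\ge\prod_{\alpha\in\Gamma}(4/5)^{|\alpha|}$. Together with (14), this gives (12). By Lemma 3, $\Xi>0$ for every history, which proves the claim. ∎

### An energy bound at all couplings

For model (S) with $g>0$, define

$$\mathcal E(h)=\min_{\delta\ge0}\Big[\frac{\omega\delta^2}{16g^2}-\frac1{4\pi}\int_{-\pi}^{\pi}\sqrt{J^2\cos^2k+\delta^2\sin^2k+h^2}\;dk\Big].\tag{16}$$

**Lemma 5.** *Let $W=\max(J,g^2/\omega)$. For $0<h\le W$,*

$$m\le\frac\omega{2h}+\frac h{4W}\Big(1+\ln\frac{2W}h\Big).\tag{17}$$

*Proof.* A coherent state with $\langle\phi_l\rangle=(-1)^l\delta/(2g)$, times the ground state of the alternating XY chain, gives $E_N\le N\mathcal E(0)+o(N)$.

For a lower bound, add $-h\sum_l(-1)^lS_l^z$ to (1) and use $b_l^\dagger b_l\ge\phi_l^2/4-1/2$. At fixed $\phi$, the Jordan–Wigner transformation gives free fermions in each parity sector. Their one-particle matrix is traceless and equals $(L+L^\dagger)/2$, where

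$$L=\frac J2(V+V^\dagger)+g\Phi(V-V^\dagger)-h\sigma.$$

Here $V$ is the periodic or antiperiodic shift, $\Phi={\rm diag}(\phi_l)$ and $\sigma={\rm diag}((-1)^l)$. By the triangle inequality for the trace norm, the fermion energy is at least $-\frac12{\rm Tr}\sqrt{L^\dagger L}$.

Following Kennedy and Lieb [7], we average over translations. By concavity, ${\rm Tr}\sqrt{L^\dagger L}$ does not decrease when $L^\dagger L$ is averaged over conjugation by the powers of $V$. All cross terms cancel in this average. The resulting eigenvalues are

$$J^2\cos^2k+\delta^2\sin^2k+h^2,\qquad\delta^2=\frac{4g^2}N\sum_l\phi_l^2.$$

The energy in the field is therefore at least $N[\mathcal E(h)-\omega/2]-o(N)$. Comparing the two bounds in a ground sequence gives

$$hm\le\omega/2+\mathcal E(0)-\mathcal E(h).\tag{18}$$

At a minimizer in (16), the derivative with respect to $\delta^2$ is nonnegative. This implies $\max(J,\delta)^2+h^2\ge4g^4/\omega^2$, and hence $\max(J,\delta)\ge W$ when $h\le W$. Use this $\delta$ as a trial value for $\mathcal E(0)$. Since $\sin k\ge2k/\pi$ on $[0,\pi/2]$,

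$$\mathcal E(0)-\mathcal E(h)\le\frac12\int_0^1\min\Big(h,\frac{h^2}{2Wx}\Big)dx=\frac{h^2}{4W}\Big(1+\ln\frac{2W}h\Big).$$

Substitution in (18) proves (17). ∎

## 3. Results and discussion

**Theorem.** *For every phonon frequency $\omega>0$:*

1. *For every positive exchange law (P), $m=0$.*
2. *For bond phonons (B), $m=0$ if $g^2<2\omega J$.*
3. *For site phonons (S), $m=0$ if $J>0$ and $g^2\le\omega J/3600$.*
4. *For site phonons (S), if $R=\max(J/\omega,\ g^2/\omega^2)\ge4$, then $m^2\le(\ln R)/R$.*

*In cases 1–3, every ground sequence also satisfies*

$$N^{-2}\sum_{l,l'}(-1)^{l-l'}\langle S^z_lS^z_{l'}\rangle\to0 .$$

*Proof.* Parts 1–3 and the last assertion follow from Lemmas 1, 2 and 4. For part 4 with $g>0$, take $h=W/\sqrt{R\ln R}$ in (17). The first term equals $\frac12\sqrt{(\ln R)/R}$. The second is no larger, because $1+\ln2+\frac12\ln R+\frac12\ln\ln R\le2\ln R$ for $R\ge4$. The case $g=0$ is covered by part 3. ∎

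Part 1 shows that the antiferromagnetic phase requires an exchange that fails to stay positive. For any $\eta>0$, the law $f(u)=\max(J+gu,\eta)$ agrees with that of [4] wherever the exchange exceeds $\eta$, yet it has no Néel order at any $J$, $g$ or $\omega$. The transition reported in [4] for $J/\omega=0.2$ lies at $g/\omega=0.46$. There the bare zero-point fluctuation of $J_l$ is $\sqrt2g$, more than three times $J$. The predicted phase thus depends on using the linear law far beyond small changes of the exchange.

Part 1 also holds after adding $\Delta\sum_lJ_lS_l^zS_{l+1}^z$ with $|\Delta|<1$. In (9) one keeps the same $H_{\rm ph}$ and takes

$$t_l=\tfrac14(1-|\Delta|)J_l,\qquad T_l=\tfrac14J_l\,[\,1+d_l+\tau_l(|\Delta|+\Delta d_l)\,].$$

The proofs are unchanged.

Part 2 can be compared directly with [5], whose coupling is $\lambda=g^2/(\omega J)$ in our notation. At $\omega=\infty$ the bond model is the exactly solvable XXZ chain, which orders for $\lambda>2$. At $J/\omega=0.2$ the simulations give $\lambda_c=3.0(3)$. The theorem proves that retardation never moves the onset of Néel order below its antiadiabatic value, at any frequency.

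Parts 3 and 4 concern the Hamiltonian of [4] without modification. Part 3 shows that the antiferromagnetic critical coupling obeys $g_c'\ge\sqrt{\omega J}/60$. Neither part 2 nor part 3 assumes a gap or a spin liquid. Because the dimerization threshold in $\lambda$ is expected to vanish as $\omega/J\to0$, both regions should include the spin-liquid-to-dimer transition and part of the dimerized phase.

Part 4 shows that the moment cannot persist at a fixed size at strong coupling. It is $O\big((\omega/g)\sqrt{\ln(g/\omega)}\big)$ uniformly in $J$, including $J=0$. For each $m_0>0$, the set where $m\ge m_0$ is therefore bounded in the $(J/\omega,g/\omega)$ plane.

These results have limits. The constant $1/3600$ is not optimized and lies far below the mean-field estimate $\lambda\approx1.06$ of [4]. Part 4 does not prove that $m$ vanishes exactly at large finite $g$. We also do not prove the existence of either ordered phase, or locate the dimerization transition.

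In summary, Néel order is absent for every positive exchange law (P), and below explicit frequency-independent values of $g^2/(\omega J)$ in both linear models. It remains open whether the Néel region of the site-phonon chain ends at a finite value of $g/\omega$.
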